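# Bounded second derivatives up to the boundary for cut-off fully nonlinear parabolic equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dong and Krylov showed that a uniformly parabolic equation with measurable coefficients can be modified, for large values of the unknown and its derivatives, so that its solution satisfies $|D^2v|\le N/\rho$, where $\rho$ is the distance to the lateral boundary. We construct a modification whose solutions have bounded second derivatives in the whole cylinder. The domain need only be $C^{1,1}$ and the data $W^{1,2}_\infty$. The original equation may be degenerate, and no Lipschitz or growth condition is imposed on it. For the Dong–Krylov equation itself, we replace $1/\rho$ by the Dini integral of the data. This is at most logarithmic, and it is bounded for $C^{2,\mathrm{Dini}}$ domains and data. We show that this estimate is sharp.

## 1. Introduction and results

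### 1.1. Setting

Let $\Omega\subset\mathbb R^d$ be a bounded $C^{1,1}$ domain, $\rho(x)=\operatorname{dist}(x,\mathbb R^d\setminus\Omega)$, and $\Pi=(0,T)\times\Omega$. Time runs forward, so the parabolic boundary $\partial'\Pi$ consists of the bottom and the lateral boundary. The convention of [DK] is recovered by $t\mapsto T-t$. We write
$$z=(t,x),\qquad C_r(z)=(t-r^2,t)\times B_r(x),\qquad ju=(u,Du),\qquad \mathcal Du=(\partial_tu,D^2u).$$

The boundary data are given by $g\in W^{1,2}_\infty(\mathbb R^{d+1})$, with norm $\|g\|$. By extension, this covers all $g\in W^{1,2}_\infty(\Pi)$. Fix $\sigma\in W^2_\infty(\mathbb R^d)$ with $\Omega=\{\sigma>0\}$ and $|D\sigma|\ge1$ on $\partial\Omega$. Constants depending on $\Omega$ may depend on $d$ and $\sigma$. Put
$$\omega_g(r)=\sup_z\operatorname*{ess\,osc}_{C_r(z)}\mathcal Dg,\qquad \omega_\Omega(r)=\sup_x\operatorname*{ess\,osc}_{B_r(x)}D^2\sigma,$$
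$$I_g(s)=\int_{s\wedge1}^1\frac{\omega_g(r)}r\,dr,\qquad I_\Omega(s)=\int_{s\wedge1}^1\frac{\omega_\Omega(r)}r\,dr.$$
The functions $\omega_g,\omega_\Omega$ are bounded but need not tend to zero.

Let $\mathbb S$ be the space of symmetric $d\times d$ matrices with the Frobenius norm. Let $\mathbb S_\delta$ be the set of those with eigenvalues in $[\delta,\delta^{-1}]$. An *operator* is a real function $F(\xi,M,z)$ of $\xi=(\xi_0,\xi')\in\mathbb R\times\mathbb R^d$, $M\in\mathbb S$ and $z$, which is continuous in $(\xi,M)$ and measurable in $z$. It is *elliptic* if it is nondecreasing in $M$. It is *$\delta$-elliptic* if
$$\delta\operatorname{tr}Y\le F(\xi,M+Y,z)-F(\xi,M,z)\le\delta^{-1}\operatorname{tr}Y\qquad\text{for all }Y\ge0.$$
Write $F[v]=F(jv,D^2v,z)$ and fix $p=2d+4$. A *solution* of
$$\partial_tv=F[v]\ \text{ a.e. in }\Pi,\qquad v=g\ \text{ on }\partial'\Pi\tag{1.1}$$
always means a solution in $W^{1,2}_p(\Pi)$.

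The following condition is used only for uniqueness.

**(U)** For each $R$ there are a constant $L_R\ge 0$ and a modulus of continuity $m_R$ such that
$$F(\xi,M,z)-F(\eta,M,z)\le L_R(\xi_0-\eta_0)+m_R(|\xi'-\eta'|)$$
for all $z$, whenever $\xi_0\ge\eta_0$ and $|\xi|,|\eta|,|M|\le R$.

### 1.2. Previous results

Dong and Krylov [DK], extending the elliptic result [K2], assume that $H$ is $\delta$-elliptic, Lipschitz in $\xi$ and nonincreasing in $\xi_0$, with $|H(0,0,z)|\le\bar H$. They take $\Omega\in C^2$ and $g\in C^{1,2}$. They construct a particular convex $P$ such that (1.1) with $F=\max(H,P-K)$ has a unique solution, and
$$|v|+|Dv|+|\partial_tv|+\rho|D^2v|\le N(\bar H+K+\|g\|).\tag{1.2}$$
This solution lies in $W^{1,2}_q(\Pi)$ for every finite $q$.

Krylov [K3] allowed $g\in W^{1,2}_\infty$, and $H$ uniformly continuous and of linear growth in $\xi$, with $P$ depending only on $M$. He obtained bounded second derivatives in the whole space, but in cylinders his estimate is again (1.2). In [K4] he treated $C^{1,1}$ cylinders and general convex $P$ in $W^{1,2}_q$ with $q<\infty$; see also the monograph [K5]. These existence theorems require uniform ellipticity. They are the strongest results on the parabolic cut-off problem that I know.

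Related a priori estimates come from free boundary theory. Building on Andersson, Lindgren and Shahgholian [ALS], Figalli and Shahgholian [FS] and Indrei and Minne [IM1] proved interior $W^{1,2}_\infty$ bounds for functions that solve a convex equation wherever $\mathcal Du$ is large. In the elliptic case, boundary estimates are known for a flat boundary with zero data [IM2], and for $C^{2,\alpha}$ data and differentiable operators [AMP].

### 1.3. New results

In Section 6 we construct bounded measurable functions $\Gamma^1,\dots,\Gamma^d:\Omega\to\mathbb S$ that depend only on $\Omega$. For a function $P=P(M)$, define the *adapted operator*
$$P^g[v]=\partial_tg+P\Big(D^2(v-g)-\sum_k\Gamma^kD_k(v-g)\Big).\tag{1.3}$$
For $P=\operatorname{tr}$ we denote it by $\mathcal L$. Thus $\mathcal L[v]=\Delta v+b(x)\cdot Dv+f(t,x)$ with $b$ and $f$ bounded.

**Theorem 1.** *Let $H$ be any elliptic operator, $K\ge0$ and $\kappa\in(0,1)$. Put*
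$$\phi(M)=(K-\kappa|M|)_+,\qquad H_K=\max\big(\mathcal L-\phi,\ \min(H,\mathcal L+\phi)\big).$$
*Then (1.1) with $F=H_K$ has a solution, and every solution satisfies*
$$\|v\|_{W^{1,2}_\infty(\Pi)}\le N(K+\|g\|),\qquad N=N(\Omega,T,\kappa).$$
*The solution is unique if $H$ satisfies (U). If $H$ is $\delta$-elliptic and $\kappa\le1-\delta$, then $H_K$ is $\delta$-elliptic with the same $\delta$.*

We have $H_K=H$ wherever $|H-\mathcal L|+\kappa|M|\le K$. Under the hypotheses of [DK], this holds whenever $|\xi|+|M|\le K/N-\bar H-\|g\|$. So the equation is again changed only for large values of $v$ and its derivatives. The class $W^{1,2}_\infty$ cannot be improved, since $v=g$ when $H=\mathcal L$.

The next theorem concerns the one-sided cut-off of [DK].

**Theorem 2.** *Let $P(\xi,M)$ be convex and $\delta$-elliptic in $M$ and $L$-Lipschitz in $\xi$, with $P(0,0)=0$. Let $H$ be an elliptic operator such that*
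$$H(\xi,M,z)\le P(\xi,M)-\kappa|M|+L|\xi|+\bar H\tag{1.4}$$
*for some $\kappa\in(0,1]$ and $\bar H\ge0$. Let $K\ge0$ and $S=\bar H+K+\|g\|$.*

*(a) Problem (1.1) with $F=\max(H,P-K)$ has a solution. Every solution satisfies, a.e. in $\Pi$,*
$$|v|+|Dv|+|\partial_tv|\le NS,\qquad |D^2v|\le NS\big(1+I_\Omega(\rho)\big)+NI_g(\rho).\tag{1.5}$$
*In particular $|D^2v|\le NS(1+|\log\rho|)$ always. If $I_\Omega(0)+I_g(0)<\infty$, for example if $\Omega\in C^{2,\alpha}$ and $g\in C^{1+\alpha/2,2+\alpha}$, then $v\in W^{1,2}_\infty(\Pi)$.*

*(b) If $P=P(M)$, then (1.1) with $F=\max(H,P^g-K)$ has a solution. Every solution satisfies $\|v\|_{W^{1,2}_\infty(\Pi)}\le NS$, with no Dini condition.*

*Here $N=N(\Omega,T,\delta,L,\kappa)$. In both cases the solution is unique if $H$ satisfies (U).*

The equation need not be compatible with $g$ at $\{0\}\times\partial\Omega$.

To compare with [DK] and [K3], suppose $H$ is $\delta_0$-elliptic and $H(\xi,0,z)\le L_0|\xi|+\bar H$. Then (1.4) holds, after enlarging $L$, as soon as $P(0,M)\ge\max_{a\in\mathbb S_{\delta_1}}\operatorname{tr}(aM)$ for some $\delta_1<\delta_0$. One can take $\kappa=\delta_0-\delta_1$. The operators $P$ of [DK] and [K3] have this property with $\delta_1=\delta_0/4$. Hence (1.5) holds for the very solutions constructed there.

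Both integrals in (1.5) are needed, for any cut-off that is independent of $x$. Let $\omega:(0,\infty)\to(0,1]$ be concave and nondecreasing, and put
$$\gamma(r)=\int_0^r\omega(s)\,ds,\qquad \chi(s)=\int_0^s\gamma(|r|)\,dr.$$
Then $\chi''(s)=\omega(|s|)\operatorname{sgn}s$ has oscillation at most $2\omega(r)$ on intervals of length $2r$.

**Theorem 3.** *Let $d\ge2$. Let $F(\xi,M,t)$ be $\delta$-elliptic, $L$-Lipschitz in $\xi$ and independent of $x$. Let $v$ solve (1.1). Assume one of the following:*

*(a) $\Omega$ coincides with $\{x_d>0\}$ near $0$, and $g=\chi(x_1)$ on $\bar\Pi$;*

*(b) $\Omega$ coincides with $\{x_d+\chi(x_1)>0\}$ near $0$, $g=0$, and $F(0,0,t)\ge1$.*

*Then for each $t_0\in(0,T)$ there are $c,C>0$ such that, for all small $s>0$,*
$$\frac{D_1v(t_0,se_d)-D_1v(t_0,0)}s\ge c\int_s^1\frac{\omega(r)}r\,dr-C.\tag{1.6}$$

This applies to the equation of [DK] with $H[v]=\Delta v+1$, for every $K$. The choice $\omega\equiv1$ shows that $|\log\rho|$ in Theorem 2(a) cannot be replaced by $o(|\log\rho|)$. The choice $\omega(r)=1/\log(e^2/(r\wedge1))$ gives $C^2$ domains and data for which the solution of [DK] has unbounded second derivatives. Under their hypotheses, a global bound therefore requires an $x$-dependent cut-off such as (1.3).

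All the upper bounds come from one a priori estimate. A *model* is a function $P(\xi,M,x)$ that is convex and $\delta$-elliptic in $M$ and satisfies
$$|P(\xi,M,x)-P(\eta,M,y)|\le L|\xi-\eta|+L|x-y|\,|M|.$$
We write $P(0)$ for the constant $P(0,0,x)$.

**Theorem 4.** *Let $P$ be a model and $A\ge0$. Let $u\in W^{1,2}_p((-1,T)\times\Omega)$ equal $g$ on $(-1,T)\times\partial\Omega$ and satisfy*
$$|\partial_tu-P[u]|\le A\,\mathbf 1_{\{|D^2u|\le A\}}\quad\text{a.e.}\tag{1.7}$$
*Put $U=A+|P(0)|+\|g\|+\sup|ju|$. Then, a.e. in $\Pi$,*
$$|\partial_tu|\le NU,\qquad |D^2u|\le NU\big(1+I_\Omega(\rho)\big)+NI_g(\rho),\qquad N=N(\Omega,\delta,L).$$

The constant here does not depend on $T$, and neither does the bound for $|jv|$ in [DK]. So for their equation (1.5) holds with $N$ independent of $T$. Theorem 4 also applies to time-independent functions, hence to the solutions of [K2]. It also gives boundary estimates for the parabolic free boundary problem of [FS].

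The proof of Theorem 4 uses the dichotomy of [ALS] and [FS]: either the approximating quadratic polynomial is bounded, or the set where the convex equation fails is small. We express this as a linear decay estimate for an $L_p$ excess, which tolerates errors that are not summable over scales.

## 2. Tools

We use the parabolic Aleksandrov estimate, the maximum principle and Hopf's lemma. We also use the embedding that makes $ju$ Hölder continuous of order $1-(d+2)/p=1/2$ in the parabolic metric when $u\in W^{1,2}_p$. In addition we need the following three known results.

**(F1)** ([K4, Theorems 1.7 and 1.9].) Let $G(M,x)$ be a model independent of $\xi$, with $G(0,x)=0$.

(i) If $u\in W^{1,2}_p(\Pi)$, $u=g$ on $\partial'\Pi$, and $|\partial_tu-G(D^2u,x)|\le L_1|ju|+f$, then
$$\|u\|_{W^{1,2}_p(\Pi)}\le N\big(\|f\|_{L_p(\Pi)}+\|g\|_{W^{1,2}_p(\Pi)}\big),\qquad N=N(\Omega,T,\delta,L,L_1).$$

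(ii) If an operator $F$ is $\delta'$-elliptic for some $\delta'>0$, and $|F-G|\le C(1+|\xi|)$, then (1.1) has a solution.

The oscillation hypothesis of [K4] holds because $G$ is Lipschitz in $x$. The extra term $\sup|u|$ in the estimate there is removed by the Aleksandrov estimate.

**(F2)** (Interior and boundary Evans–Krylov theory; see [K1], [Li], and [LZ] for the pointwise boundary form.) Let $Q_r$ denote either $C_r(0)$ for all $r$, or $C_r^+=C_r(0)\cap\{x_d>0\}$ for all $r$. Let $G(M)$ be convex and $\delta$-elliptic, with $G(0)=0$. Prescribe continuous data on $\partial'Q_1$, vanishing on $\{x_d=0\}$ in the second case.

Then $\partial_tw=G(D^2w)$ has a solution $w\in C(\bar Q_1)\cap C^{1,2}(Q_1)$ with these data. There is a polynomial $q$ of parabolic degree at most two, vanishing on $\{x_d=0\}$ in the second case, such that
$$\partial_tq=G(D^2q),\qquad \sup_{Q_s}|w-q|\le Ns^{2+\alpha}\sup_{Q_1}|w|\quad(0<s\le1/2).$$
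Here $\alpha\in(0,1)$ and $N$ depend only on $d$ and $\delta$.

**(F3)** (Krylov–Tso inequality [Ts].) Let $Q$ be $\Pi$ or a cylinder $C_r(z)$, and let $\ell$ be the diameter of its base. If $u\in W^{1,2}_p(Q)$ and $u\le0$ on $\partial'Q$, then
$$\big(\sup_Qu_+\big)^{d+1}\le N(d)\,\ell^d\int_{\{u\ge0,\ \partial_tu\ge0,\ D^2u\le0\}}\partial_tu\,|\det D^2u|\,dz.$$
This passes from smooth functions to $W^{1,2}_p$ by approximation, because $(\tau,M)\mapsto\tau_+|\det M|\mathbf 1_{\{M\le0\}}$ is continuous and has growth of order $d+1<p$.

We first localize (F1) by Widman's hole-filling argument.

**Lemma 2.1.** *Let $G$ be as in (F1), and put $Q_r=C_r(z_0)\cap(\mathbb R\times\Omega)$. Let $u\in W^{1,2}_p(Q_1)\cap C(\bar Q_1)$ vanish on $C_1(z_0)\cap(\mathbb R\times\partial\Omega)$. Put $f=\partial_tu-G(D^2u,x)$ and $m=\sup_{Q_1}|u|$. Then*
$$\|\mathcal Du\|_{L_p(Q_{1/2})}\le N\big(\|f\|_{L_p(Q_1)}+m\big),\qquad N=N(\Omega,\delta,L).$$

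*Proof.* Let $1/2\le r<s\le1$ and $a=(s-r)^{-1}$. Choose a smooth cut-off $0\le\eta\le1$ that equals $1$ on $C_r(z_0)$ and vanishes near $\partial'C_s(z_0)$, with $|D\eta|\le Na$ and $|\mathcal D\eta|\le Na^2$. Extend $\eta^2u$ by zero and apply (F1)(i) in $(t_0-1,t_0)\times\Omega$. On $Q_s\setminus Q_r$ use only $|G(M,x)|\le N|M|$. This gives
$$\|\mathcal Du\|_{L_p(Q_r)}\le N\big(\|f\|_{L_p(Q_1)}+\|\mathcal Du\|_{L_p(Q_s\setminus Q_r)}+aX+a^2m\big),$$
where $X=\|\eta Du\|_{L_p(Q_s)}$.

Integration by parts gives $X^p=-\int u\operatorname{div}(\eta^p|Du|^{p-2}Du)$. By Hölder's inequality,
$$X^2\le Nm\|D^2u\|_{L_p(Q_s)}+Na^2m^2.$$
So the term $NaX$ above is at most $\frac12\|\mathcal Du\|_{L_p(Q_s)}+N'a^2m$. With $\varphi(r)=\int_{Q_r}|\mathcal Du|^p$ we obtain
$$\varphi(r)\le N_0\big(\varphi(s)-\varphi(r)\big)+N\|f\|^p_{L_p(Q_1)}+N(s-r)^{-2p}m^p.$$
Add $N_0\varphi(r)$ to both sides and divide by $N_0+1$. The coefficient of $\varphi(s)$ is now less than one, and the standard iteration lemma [G, Chapter V, Lemma 3.1] finishes the proof. ∎

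By choosing a fixed smooth domain whose intersection with $B_1$ is $B_1$ or $B_1\cap\{x_d>0\}$, we can apply the lemma to $C_r(0)$ and $C_r^+$. For $G=G(M)$ the constant then depends only on $d$ and $\delta$.

## 3. The iteration

In this section $Q_r$ is either $C_r(0)$ (the interior case) or $C_r^+$ (the boundary case), and
$$\|f\|_r=\Big(\frac1{|Q_r|}\int_{Q_r}|f|^p\Big)^{1/p}.$$
Let $G(M)$ be convex and $\delta$-elliptic. We do not assume $G(0)=0$.

In the interior case let $\mathcal J=\{(\tau,M):\tau=G(M)\}$. In the boundary case require in addition that $\tau=0$ and $M_{ij}=0$ for $i,j<d$. The set $\mathcal J$ is closed. By ellipticity it contains a point
$$(0,s\,e_d\otimes e_d)\quad\text{with}\quad|s|\le|G(0)|/\delta.\tag{3.1}$$

**Lemma 3.1.** *There are $\theta\in(0,1/4]$ and $N$, depending only on $d$ and $\delta$, with the following property. Let $u\in W^{1,2}_p(Q_R)$, vanishing on $\{x_d=0\}$ in the boundary case, satisfy*
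$$|\partial_tu-G(D^2u)|\le A\,\mathbf 1_{\{|D^2u|\le A\}}+h\quad\text{a.e.}\tag{3.2}$$
*Put $r_k=\theta^kR$, $h_k=\|h\|_{r_k}$ and $E_k=\min_{J\in\mathcal J}\|\mathcal Du-J\|_{r_k}$. Let $J_k=(\tau_k,M_k)$ be a minimizer. Then, for all $n\ge 0$,*
$$E_n\le N\Big(E_0+A+\max_{k<n}h_k\Big),\tag{3.3}$$
$$|J_n-J_0|\le N\Big(E_0+A+\sum_{k<n}h_k\Big).\tag{3.4}$$
*Empty sums and maxima are zero.*

*Proof.* We may assume $A>0$. Put $f=\partial_tu-G(D^2u)$.

*Step 1: one scale.* We claim that for every $\theta\le1/4$, $r\le R$ and $J\in\mathcal J$ there is $J'\in\mathcal J$ with
$$\|\mathcal Du-J'\|_{\theta r}\le N_1\theta^\alpha\|\mathcal Du-J\|_r+N_2\|f\|_r,\tag{3.5}$$
where $N_1=N_1(d,\delta)$ and $N_2=N_2(d,\delta,\theta)$.

The scaling $u\mapsto r^{-2}u(r^2t,rx)$ does not change $G$, so we take $r=1$. Write $J=(\tau,M)$ and $e=\|\mathcal Du-J\|_1$. By the Sobolev–Poincaré inequality there is an affine function $l(x)$ such that
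$$\bar u=u-\tau t-\tfrac12Mx\cdot x-l(x)\quad\text{satisfies}\quad\sup_{Q_1}|\bar u|\le Ne.$$
In the boundary case this forces $|l(x',0)|\le Ne$ for $|x'|<1$. Replacing $l$ by $l(x)-l(x',0)$, we may then assume that $\bar u=0$ on $\{x_d=0\}$.

The operator $\bar G(Y)=G(M+Y)-\tau$ vanishes at $0$, and $\partial_t\bar u-\bar G(D^2\bar u)=f$. Let $w$ and $q$ be given by (F2) for $\bar G$ with data $\bar u$. The maximum principle gives $|w|\le Ne$, and the Aleksandrov estimate gives $|\bar u-w|\le N\|f\|_1$. Hence
$$\sup_{Q_{2\theta}}|\bar u-q|\le N\theta^{2+\alpha}e+N\|f\|_1.$$

The point $J'=(\tau',M')=J+\mathcal Dq$ belongs to $\mathcal J$. The function $\bar u-q$ solves the equation with right-hand side $f$ and operator $G(M'+\cdot)-\tau'$, which vanishes at $0$. Lemma 2.1, rescaled to $Q_{2\theta}$, gives
$$\|\mathcal Du-J'\|_\theta\le N\theta^{-2}\sup_{Q_{2\theta}}|\bar u-q|+N\|f\|_{2\theta}.$$
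This proves (3.5).

*Step 2: the dichotomy.* Fix $\theta$ with $N_1\theta^\alpha\le1/4$. Put $\mu_k=\|\mathbf 1_{\{|D^2u|\le A\}}\|_{r_k}\le1$. By (3.2) and (3.5),
$$E_{k+1}\le\tfrac14E_k+N_2A\mu_k+N_2h_k.$$
This implies (3.3).

Call $k$ *large* if $|M_k|>(1+4N_2)A$, and *small* otherwise. If $k$ is large, then $|\mathcal Du-J_k|\ge4N_2A$ on the set $\{|D^2u|\le A\}$. Thus $4N_2A\mu_k\le E_k$, and
$$E_{k+1}\le\tfrac12E_k+N_2h_k\qquad\text{for large }k.\tag{3.6}$$
For every $k$, the minimality of $J_{k+1}$ gives
$$|J_{k+1}-J_k|\le2\|\mathcal Du-J_k\|_{r_{k+1}}\le2\theta^{-1/2}E_k.\tag{3.7}$$

*Step 3: summation.* Put $\Sigma=E_0+A+\sum_{k<n}h_k$. By (3.3), $E_k\le N\Sigma$ for $k\le n$. Suppose that $0\le i\le j\le n$ and that every $k$ with $i\le k<j$ is large. Summing (3.6) gives
$$\sum_{k=i}^jE_k\le2E_i+2N_2\sum_{k<n}h_k\le N\Sigma.$$
By (3.7), it follows that
$$|J_j-J_i|\le N\Sigma.\tag{3.8}$$

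If all $k<n$ are large, this is (3.4). Otherwise let $a$ and $b$ be the first and last small indices below $n$. By (3.8), both $|J_a-J_0|$ and $|J_n-J_{b+1}|$ are at most $N\Sigma$. By (3.7), so is $|J_{b+1}-J_b|$. Finally, $|M_a|,|M_b|\le NA$ and $\tau_k=G(M_k)$, so $|J_b-J_a|\le NA$. Adding the four bounds proves (3.4). ∎

**Corollary 3.2.** *In the interior case, suppose that the averages of $\mathcal Du$ over $Q_r$ converge to $\mathcal Du(0)$ as $r\to0$. Then, for every $J\in\mathbb R\times\mathbb S$,*
$$|\mathcal Du(0)-J|\le N\Big(\|\mathcal Du-J\|_R+A+\sum_{k\ge0}h_k\Big).$$

*Proof.* Write $J=(\tau,M)$. By (3.2),
$$|\tau-G(M)|\le N\|\mathcal Du-J\|_R+A+h_0.$$
Since $(G(M),M)\in\mathcal J$, both $E_0$ and $|J_0-J|$ obey the asserted bound. The average of $\mathcal Du$ over $Q_{r_n}$ differs from $J_n$ by at most $E_n$. Apply (3.3) and (3.4), and let $n\to\infty$. ∎

## 4. Proof of Theorem 4

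Fix $\bar z=(t_0,\bar x)\in\Pi$ such that the averages of $\mathcal Du$ over $C_r(\bar z)$ converge to $\mathcal Du(\bar z)$. Almost every point has this property. Put $\rho=\rho(\bar x)$ and $\Pi_0=(t_0-1/4,t_0)\times\Omega$.

*Step 1: an integral bound.* Let $G_0(M,x)=P(0,M,x)-P(0)$. By (1.7),
$$|\partial_t(u-g)-G_0(D^2(u-g),x)|\le NU.$$
Lemma 2.1 and a finite covering of $\Omega$ give
$$\|u\|_{W^{1,2}_p(\Pi_0)}\le NU.\tag{4.1}$$
Hence $ju$ and $j(u-g)$ are parabolically $1/2$-Hölder on $\bar\Pi_0$, with constant $NU$.

*Step 2: the interior estimate.* Let $s\le\min(\rho,1/2)$, and center the norms $\|\cdot\|_r$ at $\bar z$. In $C_s(\bar z)$, inequality (3.2) holds with
$$G(M)=P(ju(\bar z),M,\bar x),\qquad h=L|ju-ju(\bar z)|+L|x-\bar x|\,|D^2u|.$$
By (4.1), $\|D^2u\|_r\le NUr^{-1/2}$. Therefore $\|h\|_r\le NUr^{1/2}$. Corollary 3.2 gives, for every $J\in\mathbb R\times\mathbb S$,
$$|\mathcal Du(\bar z)-J|\le N\Big(\frac1{|C_s|}\int_{C_s(\bar z)}|\mathcal Du-J|^p\Big)^{1/p}+NU.\tag{4.2}$$

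Let $R=R(\Omega)\le1/4$ be the radius chosen in Step 3. If $\rho\ge R/3$, the theorem follows from (4.1) and (4.2) with $s=R/3$ and $J=0$. From now on assume $\rho<R/3$.

*Step 3: flattening.* Translate and rotate so that the origin is a boundary point nearest to $\bar x$, with inner normal $e_d$. Put $z_0=(t_0,0)$ and
$$y=\Psi(x)=\big(x_1,\dots,x_{d-1},\ \sigma(x)/|D\sigma(0)|\big).$$
Choose $R$, independently of the boundary point, so that $|D\Psi-\mathrm{Id}|\le N|x|\le1/2$ on $B_{2R}$. Then $\Psi$ is a $C^{1,1}$ diffeomorphism of $B_{2R}$ onto a set containing $B_R$, and $|x|/2\le|\Psi(x)|\le3|x|/2$ there.

Now let $Q_r=C_r(z_0)\cap\{y_d>0\}$, and let $\|\cdot\|_r$ refer to these sets. Define $w$ on $Q_R$ by $(u-g)(t,x)=w(t,\Psi(x))$. Then $w=0$ on $\{y_d=0\}$, and
$$\partial_tu=\partial_tg+\partial_tw,\qquad D^2u=D^2g+D\Psi^{T}D^2w\,D\Psi+\frac{D_dw}{|D\sigma(0)|}\,D^2\sigma.\tag{4.3}$$
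By Step 1, $\|w\|_{W^{1,2}_p(Q_R)}\le NU$, and $Dw$ has $1/2$-Hölder norm at most $NU$. Put
$$\lambda=\frac{D_dw(z_0)}{|D\sigma(0)|},\qquad \mathcal B(t,x)=\mathcal Dg+\lambda\,(0,D^2\sigma).$$
Then $|\lambda|+|\mathcal B|\le NU$, and (4.3) can be written as
$$\mathcal Du(t,x)=\mathcal Dw(t,y)+\mathcal B(t,x)+e(t,y).\tag{4.4}$$
On $Q_r$ we have $|e|\le Nr|D^2w|+NUr^{1/2}$. Hence $\|e\|_r\le NUr^{1/2}$.

Put $\bar\omega=\omega_g+|\lambda|\omega_\Omega$, so that $\bar\omega\le NU$. Let $\mathcal B_0=(\beta_0,Z_0)$ be a limit point, as $r\to0$, of the averages of $\mathcal B$ over $C_r(z_0)$. Then $|\mathcal B-\mathcal B_0|\le\bar\omega(r)$ a.e. in $C_r(z_0)$, for every $r$. Define
$$G(M)=P(ju(z_0),M+Z_0,0)-\beta_0.$$
This function is convex and $\delta$-elliptic, and $|G(0)|\le NU$.

By (4.3), $|D^2u|\le A$ implies $|D^2w|\le NU$. Therefore (1.7) and (4.4) give
$$|\partial_tw-G(D^2w)|\le A'\mathbf 1_{\{|D^2w|\le A'\}}+h,\qquad A'=NU,$$
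where
$$h=N\big(|ju-ju(z_0)|+|x|\,|D^2u|+|e|+|\mathcal B-\mathcal B_0|\big).$$
The bounds above show that $\|h\|_r\le NUr^{1/2}+N\bar\omega(2r)$.

*Step 4: from scale $R$ to scale $\rho$.* Apply the boundary case of Lemma 3.1 to $w$. By (3.1), $E_0\le NU$, and hence also $|J_0|\le NU$. Choose $n$ with $r_{n+1}<3\rho\le r_n$. Then $E_n\le NU$ and $J_n=(0,M_n)$, where
$$|M_n|\le NU+N\sum_{k<n}\bar\omega(2r_k)\le NU+N\int_\rho^1\frac{\bar\omega(r)}r\,dr.\tag{4.5}$$
The last inequality uses the monotonicity of $\bar\omega$.

The map $(t,x)\mapsto(t,\Psi(x))$ sends $C_\rho(\bar z)$ into $Q_{r_n}$, and $r_n\le3\rho/\theta$. So (4.4) gives
$$\Big(\frac1{|C_\rho|}\int_{C_\rho(\bar z)}|\mathcal Du-J_n|^p\Big)^{1/p}\le N\big(E_n+\|e\|_{r_n}+U\big)\le NU.$$
By (4.2) with $s=\rho$ and $J=J_n$,
$$|\partial_tu(\bar z)|+|D^2u(\bar z)-M_n|\le NU.$$
Together with (4.5), this proves the theorem. ∎

## 5. Existence and uniqueness without uniform ellipticity

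The next lemma lets us pass to the limit in degenerate equations with measurable coefficients. It replaces the results of [K1, Section 3.5] used in [DK].

**Lemma 5.1.** *Let $w_n$ be bounded in $W^{1,2}_p(\Pi)$ and tend to $0$ uniformly. Let $\varepsilon>0$. Then almost every point of $\Pi$ belongs to infinitely many of the sets*
$$Z_n=\{\partial_tw_n\ge-\varepsilon,\ D^2w_n\le\varepsilon\,\mathrm{Id}\}.$$

*Proof.* The functions $\varphi_n=(|\mathcal Dw_n|+\varepsilon)^{d+1}\mathbf 1_{Z_n}$ are bounded in $L_{p/(d+1)}$, and $p/(d+1)>1$. Passing to a subsequence, we may assume that they converge weakly to some $\varphi$.

For a cylinder $C_r(z_0)\subset\Pi$, consider
$$u=w_n-\sup|w_n|+\tfrac\varepsilon2\big(r^2-|x-x_0|^2-(t_0-t)\big).$$
This function is nonpositive on $\partial'C_r(z_0)$, and $u(z_0)\ge\varepsilon r^2/4$ for large $n$. The set of integration in (F3) is contained in $Z_n$. Therefore, for large $n$,
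$$\int_{C_r(z_0)}\varphi_n\ge c(d)\,\varepsilon^{d+1}|C_r|.$$
The same inequality holds for $\varphi$. By Lebesgue differentiation, $\varphi>0$ a.e.

For each $m$, on the other hand, $\varphi_n$ vanishes on $\Pi\setminus\bigcup_{k\ge m}Z_k$ for all $n\ge m$. So $\varphi=0$ a.e. on that set, which must therefore be null. ∎

**Proposition 5.2.** *Let $P$ be a model and $K\ge|P(0)|$. Let $F$ be an elliptic operator such that*
$$|F(\xi,M,z)-P(\xi,M,x)|\le(K+L|\xi|)\,\mathbf 1_{\{|M|\le K+L|\xi|\}}.\tag{5.1}$$
*Then (1.1) has a solution. Every solution satisfies (1.5) with $S=K+\|g\|$ and $N=N(\Omega,T,\delta,L)$.*

*Proof.* Put $G(M,x)=P(0,M,x)-P(0)$. Then $|F-G|\le2K+2L|\xi|$.

*Estimates.* Let $v$ be a solution. By (F1)(i) and embedding, $\sup|jv|\le NS$. Extend $v$ by setting $v=g$ for $-1<t\le0$. Since $v-g$ vanishes at $t=0$, the extension belongs to $W^{1,2}_p((-1,T)\times\Omega)$.

The extension satisfies (1.7) with $A=NS$. For $t>0$ this follows from (5.1). For $t<0$ it holds because $|D^2g|$ and $|\partial_tg-P[g]|$ are at most $NS$. Theorem 4 now gives (1.5).

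*Existence.* Let $\zeta$ be a smooth probability density supported in the unit ball of $\mathbb S$. Put
$$F_n(\xi,M,z)=\frac1nP(\xi,M,x)+\Big(1-\frac1n\Big)\int_{\mathbb S}F\Big(\xi,M+\frac{1+|\xi|}nY,z\Big)\zeta(Y)\,dY.$$
Since $|F-P|\le K+L|\xi|$, the mollification of $F-P$ is Lipschitz in $M$ with constant at most $Nn(K+L)$. Since $F$ is elliptic, $F_n$ is therefore $\delta_n$-elliptic for some $\delta_n>0$. Also $|F_n-G|\le N(1+K+|\xi|)$ with $N$ independent of $n$. For each $z$, $F_n\to F$ locally uniformly in $(\xi,M)$.

By (F1)(ii), problem (1.1) for $F_n$ has a solution $v_n$. By (F1)(i), whose constant does not involve $\delta_n$, these solutions are bounded in $W^{1,2}_p(\Pi)$. Along a subsequence, $v_n\to v$ weakly in this space and $jv_n\to jv$ uniformly.

Apply Lemma 5.1 to $v_n-v$. For almost every $z$ there are infinitely many $n$ such that, at $z$,
$$\partial_tv-\varepsilon\le\partial_tv_n=F_n[v_n]\le F_n(jv_n,D^2v+\varepsilon\,\mathrm{Id},z).$$
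Let $n\to\infty$ along these indices, and then let $\varepsilon\to0$ along a sequence. We get $\partial_tv\le F[v]$ a.e. The lemma applied to $v-v_n$ gives the reverse inequality. ∎

Uniqueness follows from a version of Bony's maximum principle.

**Lemma 5.3.** *If $F$ is elliptic and satisfies (U) with no restriction on $|M|$, then (1.1) has at most one solution.*

*Proof.* Let $v_1,v_2$ be solutions with $|jv_i|\le R$. Put $\lambda=L_R+1$ and $w=e^{-\lambda t}(v_1-v_2)$. Suppose that $m=\max w>0$.

For $0<\varepsilon<m/2$, apply (F3) to $w-m+\varepsilon$. It gives a set of positive measure on which $w\ge m-\varepsilon$, $\partial_tw\ge0$ and $D^2v_1\le D^2v_2$. Almost everywhere on this set,
$$0\le F[v_1]-F[v_2]-\lambda(v_1-v_2)\le m_R(e^{\lambda T}|Dw|)-m/2.$$
The function $Dw$ is continuous on $\bar\Pi$ and vanishes where $w=m$. Hence its supremum norm on $\{w\ge m-\varepsilon\}$ tends to $0$ with $\varepsilon$. This is a contradiction. So $v_1\le v_2$, and by symmetry $v_1=v_2$. ∎

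## 6. Proofs of Theorems 1 and 2

**Lemma 6.1.** *There is a $C^{1,1}$ diffeomorphism $\Phi$ of $\mathbb R^d$ such that $|D\Phi-\mathrm{Id}|\le1/2$ and $\Phi(\Omega)$ is a $C^\infty$ domain.*

*Proof.* Choose a smooth vector field $X$ with $X\cdot D\sigma\ge2$ on $\partial\Omega$. Let $\sigma_\varepsilon$ be mollifications of $\sigma$. There are a bounded neighborhood $V$ of $\partial\Omega$ and $s_0>0$ such that, for small $\varepsilon$,
$$\partial_s\,\sigma_\varepsilon(x+sX(x))\ge1\qquad(x\in V,\ |s|\le s_0).$$
So for small $\varepsilon$ and $x\in V$, the equation $\sigma_\varepsilon(x+sX(x))=\sigma(x)$ has a unique solution $s=s_\varepsilon(x)$ in $[-s_0,s_0]$, and $|s_\varepsilon|\le\sup|\sigma_\varepsilon-\sigma|$.

By the implicit function theorem, $s_\varepsilon$ is locally a smooth function of $(x,\sigma(x))$, hence locally $C^{1,1}$. Differentiating the equation gives
$$(X\cdot D\sigma_\varepsilon)\,Ds_\varepsilon=D\sigma(x)-(\mathrm{Id}+s_\varepsilon DX)^{T}D\sigma_\varepsilon,$$
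where $D\sigma_\varepsilon$ is evaluated at $x+s_\varepsilon X$. Thus $s_\varepsilon\to0$ in $C^1(V)$.

Take $\zeta\in C_0^\infty(V)$ equal to $1$ near $\partial\Omega$, and set $\Phi(x)=x+\zeta s_\varepsilon X$. For small $\varepsilon$ we have $|D\Phi-\mathrm{Id}|\le1/2$, so $\Phi$ is a diffeomorphism. Near $\partial\Omega$ we have $\sigma_\varepsilon\circ\Phi=\sigma$. Hence, near its boundary, $\Phi(\Omega)$ coincides with $\{\sigma_\varepsilon>0\}$, and $D\sigma_\varepsilon\ne0$ there. ∎

Fix this $\Phi$, and define the coefficients in (1.3) by
$$\Gamma^k=\sum_l\big((D\Phi)^{-1}\big)_{kl}\,D^2\Phi_l.$$
If $v(t,x)=g(t,x)+w(t,\Phi(x))$, the chain rule gives
$$P^g[v]=\partial_tg+P\big(D\Phi^{T}D^2w\,D\Phi\big).\tag{6.1}$$

**Proposition 6.2.** *Let $P=P(M)$ be convex and $\delta$-elliptic, and let $K\ge|P(0)|$. Let $F$ be an elliptic operator satisfying (5.1) with $P^g$ in place of $P$. Then (1.1) has a solution, and every solution satisfies*
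$$\|v\|_{W^{1,2}_\infty(\Pi)}\le N(\Omega,T,\delta,L)\,(K+\|g\|).$$

*Proof.* Substitute $v(t,x)=g(t,x)+w(t,y)$ with $y=\Phi(x)$. This change of variables preserves $W^{1,2}_p$ and $W^{1,2}_\infty$. Problem (1.1) becomes $\partial_tw=\tilde F[w]$ in $(0,T)\times\Phi(\Omega)$ with zero data, where
$$\tilde F(\xi,M,t,y)=F\Big(g+\xi_0,\ Dg+D\Phi^T\xi',\ D^2g+D\Phi^TMD\Phi+\sum_l\xi'_lD^2\Phi_l,\ t,x\Big)-\partial_tg.$$
This is an elliptic operator. The function $\tilde P(M,y)=P(D\Phi^TMD\Phi)$ is a model with ellipticity constant $\delta/4$, because $D\Phi$ is Lipschitz.

By (6.1), the difference $\tilde F-\tilde P$ equals $F-P^g$ at the arguments displayed above. It is therefore bounded by $N(K+\|g\|+|\xi|)$, and it vanishes unless $|M|\le N(K+\|g\|+|\xi|)$. So Proposition 5.2 applies to $\tilde F$. The new domain is smooth and the new data vanish, so both integrals in (1.5) are bounded. Returning to $v$ proves the proposition. ∎

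**Proof of Theorem 1.** For $Y\ge0$ we have $|Y|\le\operatorname{tr}Y$. So the increments of $\mathcal L\pm\phi$ in the direction $Y$ lie between $(1-\kappa)\operatorname{tr}Y$ and $(1+\kappa)\operatorname{tr}Y$. Maxima and minima preserve ellipticity and $\delta$-ellipticity. Thus $H_K$ is elliptic. If $H$ is $\delta$-elliptic and $\kappa\le1-\delta$, then $H_K$ is $\delta$-elliptic, because $1+\kappa\le2-\delta\le\delta^{-1}$.

Moreover,
$$|H_K-\mathcal L|\le\phi\le(K/\kappa)\,\mathbf 1_{\{|M|\le K/\kappa\}}.$$
Proposition 6.2 with $P=\operatorname{tr}$ gives existence and the estimate.

Condition (U) is also preserved by maxima and minima. For $|M|\ge K/\kappa$ we have $H_K=\mathcal L$, which is Lipschitz in $\xi$. So if $H$ satisfies (U), Lemma 5.3 applies to $H_K$. ∎

**Proof of Theorem 2.** Let $F=\max(H,P-K)$. By (1.4),
$$0\le F-(P-K)\le(K+\bar H+L|\xi|-\kappa|M|)_+.$$
Thus (5.1) holds for the model $P-K$, with constants $(K+\bar H)/\kappa$ and $L/\kappa$. Proposition 5.2 gives (a).

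For (b), note that $|P^g-P|\le N(\|g\|+|\xi|)$. So (1.4) holds for $P^g$, with $\bar H+N\|g\|$ and $L+N$ in place of $\bar H$ and $L$. The same computation and Proposition 6.2 give (b).

In both cases, for $|\xi|\le R$ and $|M|$ large depending on $R$, the operator $F$ equals $P-K$ or $P^g-K$. These are Lipschitz in $\xi$. Uniqueness under (U) again follows from Lemma 5.3. ∎

**Remark (the limit $K\to\infty$).** Suppose $H$ satisfies the hypotheses of [DK], and let $F_K$ be the operator of Theorem 1 or Theorem 2(b). Its ellipticity and Lipschitz constants are independent of $K$, and $|F_K(0,0,z)|\le\bar H+N\|g\|$. By the Krylov–Safonov estimates, the solutions are bounded in a Hölder space on $\bar\Pi$, uniformly in $K$. By dominated convergence, $F_K[\varphi]\to H[\varphi]$ in $L_p$ for every $\varphi\in W^{1,2}_p$. The stability theorem [CKS, Theorem 6.1] then shows that every subsequential limit is an $L_p$-viscosity solution of the original problem. No convergence is claimed in the full generality of Theorem 1, where the original problem may have no solution.

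## 7. Proof of Theorem 3

We apply to $D_1v$ a barrier argument of the kind used to study boundary Lipschitz regularity under Dini conditions; compare [Sa]. Concavity of $\omega$ implies that $\omega(r)/r$ is nonincreasing, that $0\le r\omega'(r)\le\omega(r)$ a.e., and that $\gamma(2r)\le4\gamma(r)$. Also
$$|\chi(s)|\le|s|\gamma(|s|)\le s^2.$$

*Step 1: boundary values.* The gradient $Dv$ is continuous on $\bar\Pi$. Differentiate the boundary condition near the origin. In case (a) this gives $D_1v=\gamma(|x_1|)$. In case (b) it gives $D_1v=\gamma(|x_1|)D_dv$.

In case (b), $v$ has zero data and solves a linear uniformly parabolic equation with bounded coefficients and source $F(0,0,t)\ge1$. The maximum principle and Hopf's lemma give $D_dv(t_0,0)>0$.

Thus in both cases $D_1v(t_0,0)=0$, and for some $c_0>0$,
$$D_1v\ge c_0\gamma(|x_1|)\quad\text{on the lateral boundary near }(t_0,0).\tag{7.1}$$

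Let $V=(t_0-r_0^2,t_0)\times(\Omega\cap B_{r_0})$, where $r_0\le1$ will be small, and let $V_h=V\cap\{\rho>2h\}$. Since $F$ is independent of $x$, the difference quotient $w_h=(v(t,x+he_1)-v(t,x))/h$ satisfies
$$\mathcal A_hw_h:=\partial_tw_h-\operatorname{tr}(a_hD^2w_h)-b_h\cdot Dw_h\ge-C_1\quad\text{a.e. in }V_h.$$
Here $a_h\in\mathbb S_\delta$ and $b_h$ are measurable, $|b_h|\le L$, and $C_1=L\sup|Dv|$.

*Step 2: a subsolution.* Put $r=(x_1^2+x_d^2)^{1/2}$, which is positive in $V$. For $\varepsilon\in(0,1]$ define
$$\mu(r)=\int_r^{r_0}\frac{\omega(s)}s\,ds,\qquad \psi(x)=\gamma(r)+\varepsilon x_d\,\mu(r).$$
The function $\psi$ extends continuously to $\bar V$ and is locally $C^{1,1}$ in $V$. Note that $\mu(r)\le r_0\omega(r)/r$.

In the $(x_1,x_d)$-plane, the Hessian of $\gamma(r)$ has eigenvalues $\omega'(r)\ge0$ and $\omega(r)/r$. Since $|\mu'|=\omega/r$ and $|\mu''|\le\omega/r^2$, we have
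$$|D^2(x_d\mu(r))|\le4\omega(r)/r,\qquad |D\psi|\le3r_0\,\omega(r)/r.$$
Consequently,
$$-\mathcal A_h\psi\ge\big(\delta-4\varepsilon\sqrt d/\delta-3Lr_0\big)\frac{\omega(r)}r\ge0$$
once $\varepsilon$ and $r_0$ are small.

On $\partial\Omega\cap\bar B_{r_0}$ we have $|x_d|\le|x_1|\gamma(|x_1|)$. There $r\le2|x_1|$ and $|x_d|\mu(r)\le\gamma(|x_1|)$, so
$$\psi\le5\gamma(|x_1|).\tag{7.2}$$

*Step 3: localization.* Let
$$\beta=|x|^2+(t_0-t)+Bx_d(2r_0-x_d),\qquad B=\frac{3+2d/\delta}{2\delta}.$$
For small $r_0$,
$$\mathcal A_h\beta\ge-1-2d/\delta+2B\delta-L(2+4B)r_0\ge1.$$
In $\bar V$ we have $x_d\ge-x_1^2$. If $6Br_0\le1$, it follows that $\beta\ge|x|^2/2+(t_0-t)$ in $\bar V$.

By (7.1) and (7.2), for a sufficiently large $C_2\ge C_1$ the function
$$W=D_1v-\tfrac{c_0}5\psi+C_2\beta$$
is nonnegative on $\partial'V$. Let $W_h$ be the same expression with $w_h$ in place of $D_1v$. Then $\mathcal A_hW_h\ge0$ in $V_h$, so $W_h\ge\min_{\partial'V_h}W_h$ there. By the uniform continuity of $Dv$ and $W$, the lower limit of this minimum as $h\to0$ is nonnegative. Hence $W\ge0$ in $\bar V$.

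Evaluating at $(t_0,se_d)$ gives
$$D_1v(t_0,se_d)\ge\frac{c_0\varepsilon}5\,s\int_s^{r_0}\frac{\omega(r)}r\,dr-C_2(s^2+2Br_0s).$$
Since $D_1v(t_0,0)=0$, this proves (1.6). ∎

## References

[ALS] J. Andersson, E. Lindgren, H. Shahgholian, *Optimal regularity for the no-sign obstacle problem*, Comm. Pure Appl. Math. 66 (2013), 245–262.

[AMP] D. J. Araújo, A. Minne, E. A. Pimentel, *Fully nonlinear free boundary problems: optimal boundary regularity beyond convexity*, arXiv:2412.17079.

[CKS] M. G. Crandall, M. Kocan, A. Święch, *$L^p$-theory for fully nonlinear uniformly parabolic equations*, Comm. Partial Differential Equations 25 (2000), 1997–2053.

[DK] H. Dong, N. V. Krylov, *On the existence of smooth solutions for fully nonlinear parabolic equations with measurable "coefficients" without convexity assumptions*, arXiv:1208.4373.

[FS] A. Figalli, H. Shahgholian, *A general class of free boundary problems for fully nonlinear parabolic equations*, arXiv:1309.0782.

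[G] M. Giaquinta, *Multiple Integrals in the Calculus of Variations and Nonlinear Elliptic Systems*, Princeton University Press, 1983.

[IM1] E. Indrei, A. Minne, *Regularity of solutions to fully nonlinear elliptic and parabolic free boundary problems*, arXiv:1403.4300.

[IM2] E. Indrei, A. Minne, *Non-transversal intersection of free and fixed boundary for fully nonlinear elliptic operators in two dimensions*, arXiv:1505.02303.

[K1] N. V. Krylov, *Nonlinear Elliptic and Parabolic Equations of the Second Order*, Reidel, 1987.

[K2] N. V. Krylov, *On the existence of smooth solutions for fully nonlinear elliptic equations with measurable "coefficients" without convexity assumptions*, arXiv:1203.1298.

[K3] N. V. Krylov, *An ersatz existence theorem for fully nonlinear parabolic equations without convexity assumptions*, arXiv:1211.3732.

[K4] N. V. Krylov, *On the existence of $W^{1,2}_p$ solutions for fully nonlinear parabolic equations under either relaxed or no convexity assumptions*, arXiv:1705.02400.

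[K5] N. V. Krylov, *Sobolev and Viscosity Solutions for Fully Nonlinear Elliptic and Parabolic Equations*, American Mathematical Society, 2018.

[Li] G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.

[LZ] Y. Lian, K. Zhang, *Boundary pointwise regularity for fully nonlinear parabolic equations and an application to regularity of free boundaries*, arXiv:2208.01194.

[Sa] M. V. Safonov, *Boundary estimates for positive solutions to second order elliptic equations*, arXiv:0810.0522.

[Ts] K. Tso, *On an Aleksandrov–Bakel'man type maximum principle for second-order parabolic equations*, Comm. Partial Differential Equations 10 (1985), 543–553.
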